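\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\DCT}{\textsc{Distance Coverage by Trees}\xspace}
\newcommand{\F}{\mathcal{F}}
\newcommand{\gain}{\operatorname{gain}}
\newenvironment{problembox}
 {\par\medskip\noindent\begin{minipage}{\linewidth}\hrule\smallskip}
 {\smallskip\hrule\end{minipage}\par\medskip}

\title{Distance Coverage by Spanning Trees via a Greedy Core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an $n$-point metric, any $\ell$ edge-disjoint spanning trees reproduce at
least $\ell(n-1)$ distances exactly. \DCT asks whether $\ell$ spanning trees
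can reproduce $\ell(n-1)+k$ distances. Agrawal, Fomin, Golovach, Saurabh, and
Simonov recently proved that this problem is fixed-parameter tractable in $k$.

We give a short proof of their theorem, which also lowers the running time from
$k^{O(k^8)}n^{O(1)}$ to $2^{O(k^4)}+O(n^3)$. One greedy pass either settles a
large instance or finds fewer than $3k$ points that include two points of every
collinear triple. The other points then fall into $2^{O(k^2)}$ classes of
interchangeable points. The same idea gives a short proof of the known
polynomial kernel for strictly convex metrics.
\end{abstract}

\section{Introduction}\label{sec:intro}

A tree cover replaces a metric by a few trees and lets each pair of points use
the tree that serves it best. If distances must be exact and the number of
trees is fixed, some pairs may be left unserved, and one would like to serve as
many as possible.

To be precise, let $(X,d)$ be a metric space with $n$ points, and let $K_X$ be
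the complete graph on $X$ with edge lengths $d$. A spanning tree of $K_X$
\emph{preserves} a pair $\{x,y\}$ if its path from $x$ to $y$ has length
$d(x,y)$. Edges are always preserved, and $K_X$ has $\ell$ edge-disjoint
spanning trees whenever $\ell<\lceil n/2\rceil$. So $\ell(n-1)$ pairs come for
free. Agrawal, Fomin, Golovach, Saurabh, and Simonov~\cite{AFGSS} introduced
the problem of beating this bound.

\begin{problembox}
\DCT

\smallskip
\emph{Input:} An $n$-point metric space $(X,d)$, an integer $\ell$ with
$1\le\ell<\lceil n/2\rceil$, and an integer $k\ge0$.

\smallskip
\emph{Question:} Can $\ell$ spanning trees of $K_X$ be chosen so that at least
$\ell(n-1)+k$ pairs are each preserved by one or more of them?
\end{problembox}

Their main algorithmic result \cite[Theorem~1.2]{AFGSS} is a
$2^{k^{O(1)}}n^{O(1)}$-time algorithm. The bound that their proof gives is
$k^{O(k^8)}n^{O(1)}$.

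\subparagraph{Our results.}
We give a simpler proof of that theorem, with a better bound.

\begin{restatable}{theorem}{FPTalg}\label{thm:fpt}
\DCT can be decided in time $2^{O(k^4)}+O(n^3)$.
\end{restatable}

As in~\cite{AFGSS}, the metric and $\ell$ are arbitrary, the model is the real
RAM, and distances are accessed only through tests of the form
$d(x,y)+d(y,z)=d(x,z)$. The only outside result used in the proof is the
Nash-Williams--Tutte theorem.

Our lemmas also yield the kernel of \cite[Theorem~1.4]{AFGSS} for strictly
convex metrics, a class that includes Euclidean point sets and is defined in
Section~\ref{sec:kernel}. The size bound given there is $O(k^8\log k)$ bits.

\begin{restatable}{theorem}{Kernel}\label{thm:kernel}
An instance $(X,d,\ell,k)$ of \DCT with a strictly convex metric can, in
polynomial time, be either solved or replaced by an equivalent instance
$(X',d',\ell',k)$ in which $X'\subseteq X$, $|X'|\le 8k^2$, and $d'$ is a
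strictly convex metric with integer values of size $2^{O(k^4)}$. For rational
distances, this is a kernel with $O(k^8)$ bits.
\end{restatable}

\subsection{Related work}

\subparagraph{Tree covers and distance preservers.}
Most work on tree covers bounds the stretch of all pairs;
see~\cite{BFN} and, for nearly tight bounds in general metrics,~\cite{PPT}.
Simonov, Soheil, and Verma~\cite{SSV} study the parameterized complexity of
finding a smallest subgraph that keeps prescribed distances exact.

\subparagraph{Distance coverage.}
The only earlier proof of fixed-parameter tractability that we know is the one
in~\cite{AFGSS}. That paper also proves NP-hardness in the Euclidean plane and
rules out polynomial kernels for general metrics unless
$\mathrm{coNP}\subseteq\mathrm{NP/poly}$. We take several ideas from it:
\begin{itemize}
\item cutting trees down to forests and completing forests by tree packing;
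\item treating instances with few points by exhaustive search;
\item keeping a bounded number of representatives of equivalent points;
\item for Theorem~\ref{thm:kernel}, shrinking distances by linear programming.
\end{itemize}
Our notion of gain is implicit in its acceptance test, and our greedy pass is a
relative of its argument for large matchings.

\subparagraph{Standard techniques.}
The count in Lemma~\ref{lem:extend} is the one behind Catlin's theorem on tree
packing after edge deletions~\cite{CLS}. Greedy maximal collections of triples
with small overlaps appear in Abu-Khzam's kernel for \textsc{Hitting
Set}~\cite{AbuKhzam}. Sorting the vertices outside a small cover into types is
a common device; see Lampis~\cite{Lampis}.

\subsection{Technical overview}

The proof in~\cite{AFGSS} is built on the \emph{preservation graph}, whose
edges are the pairs with a third point between them. It bounds the size of this
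graph by a matching argument, a shortest-path argument, and Vizing's theorem.
It then describes how minimal forests sit relative to the graph, guesses which
forest preserves which pair, and exchanges the points outside the graph one at
a time while controlling the edges shared by different forests.

We do not need this graph, nor any bound on the number of such pairs. Two facts
replace it.

\subparagraph{Small certificates.}
Score a family of forests by its preserved pairs minus its total number of
edges. For $n>6k^2$, the answer is yes exactly when some family with at most
$\min\{\ell,k\}$ forests and at most $2k^2$ edges scores $k$ or more. This holds
in every metric and needs no preprocessing.

\subparagraph{A small core.}
Grow a forest greedily from two-edge shortest paths, each meeting the current
forest in at most one point. If we collect $k$ of them, we have a certificate.
Otherwise the forest has fewer than $3k$ points, and every two-edge shortest
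path has at most \emph{one} point outside it. The role of an outside point is
therefore determined by its betweenness relations with pairs of forest points.
Permuting points with the same role is a symmetry of the problem, and a single
such permutation moves a whole certificate into a set of $2^{O(k^2)}$ points.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:struct} proves
the two facts above. Theorem~\ref{thm:fpt} is proved in Section~\ref{sec:fpt}.
Section~\ref{sec:kernel} proves Theorem~\ref{thm:kernel} and is not needed for
the algorithm. Section~\ref{sec:conclusion} poses two questions.

\section{Preliminaries}\label{sec:prelim}

Fix an instance $(X,d,\ell,k)$. We identify pairs of points with edges of
$K_X$, a forest with its edge set, and a path with its reversal. A path is
\emph{shortest} if its length equals the distance between its ends. By the
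triangle inequality, subpaths of shortest paths are shortest. A \emph{cherry}
is a shortest path with two edges, that is, a path $xyz$ with
$d(x,y)+d(y,z)=d(x,z)$.

\begin{observation}\label{obs:path}
A path $v_0\dots v_s$ is shortest if and only if $v_0v_{i-1}v_i$ is a cherry
for every $i\in\{2,\dots,s\}$.
\end{observation}

\begin{proof}
Its length exceeds $d(v_0,v_s)$ by
$\sum_{i=2}^s\bigl(d(v_0,v_{i-1})+d(v_{i-1},v_i)-d(v_0,v_i)\bigr)$, and every
term is nonnegative.
\end{proof}

\begin{definition}[Gain and certificates]
For a forest $F$, let $P(F)$ be the set of pairs that $F$ \emph{preserves},
that is, joins by a shortest path. For a family $\F=(F_1,\dots,F_p)$ of
forests, put
\[
P(\F)=\bigcup_{i=1}^pP(F_i),\qquad
\|\F\|=\sum_{i=1}^p|F_i|,\qquad
\gain(\F)=|P(\F)|-\|\F\|.
\]
We call $\F$ a \emph{certificate} if $p\le\min\{\ell,k\}$, $\|\F\|\le2k^2$, and
$\gain(\F)\ge k$.
\end{definition}

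Thus \DCT asks for $\ell$ spanning trees with gain at least $k$. For $k=0$ the
empty family is a certificate, and the answer is yes by
Lemma~\ref{lem:extend}. Outside that lemma we assume $k\ge1$.

\begin{observation}\label{obs:cherries}
If a forest contains $k$ cherries, then their union, taken as a family with one
member, is a certificate.
\end{observation}

\begin{proof}
The union has at most $2k$ edges and preserves all of them. It also preserves
the pair of ends of each cherry. As there is no cycle, these $k$ pairs are
distinct and are not edges of the union.
\end{proof}

\section{Structural results}\label{sec:struct}

We first show that certificates decide all instances with $n>6k^2$.

\begin{lemma}\label{lem:restrict}
Every yes-instance has a certificate in which each edge lies in a cherry.
\end{lemma}

\begin{proof}
Let $T_1,\dots,T_\ell$ be spanning trees with gain at least $k$. By
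Observation~\ref{obs:cherries}, we may assume that each contains fewer than $k$
cherries. Put
\[
Q_i=P(T_i)\setminus\bigcup_{j<i}P(T_j)
\qquad\text{and}\qquad
\delta_i=|Q_i|-(n-1).
\]
The sets $Q_i$ partition the preserved pairs, so the integers $\delta_i$ sum to
at least $k$. Let $I$ consist of the indices with $\delta_i>0$, or of $k$ of
them if there are more. Then $|I|\le\min\{\ell,k\}$ and
$\sum_{i\in I}\delta_i\ge k$.

For $i\in I$, let $F_i$ be the union of the cherries contained in $T_i$. These
forests have fewer than $2k$ edges each, hence at most $2k^2$ in total. A
shortest path with two or more edges is a union of cherries, so in passing from
$T_i$ to $F_i$ we can lose only the $n-1-|F_i|$ pairs that are deleted edges.
Hence $F_i$ preserves at least $\delta_i+|F_i|$ pairs of $Q_i$. The sets $Q_i$
are disjoint, so $(F_i)_{i\in I}$ has gain at least
$\sum_{i\in I}\delta_i\ge k$.
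\end{proof}

The converse uses the tree packing theorem.

\begin{theorem}[Nash-Williams~\cite{NW}, Tutte~\cite{Tutte}]\label{thm:nwt}
Suppose that for every $q\ge2$ and every partition of the vertices of a graph
into $q$ nonempty parts, at least $\ell(q-1)$ edges join different parts. Then
the graph has $\ell$ edge-disjoint spanning trees.
\end{theorem}

\begin{lemma}\label{lem:extend}
If $n>6k^2$ and there is a certificate, then the answer is yes.
\end{lemma}

\begin{proof}
Pad the certificate with empty forests to get $\F=(F_1,\dots,F_\ell)$. Choose
$L\subseteq P(\F)$ with $|L|=\|\F\|+k$. Then $|L|\le3k^2\le(n-1)/2$, and also
$\ell\le(n-1)/2$. In a partition of $X$ into $q\ge2$ nonempty parts, at least
$n-1$ edges of $K_X$ leave each part. So the number of edges of $K_X-L$ joining
different parts is at least
\[
q\,\frac{n-1}{2}-|L|\ \ge\ (q-1)\,\frac{n-1}{2}\ \ge\ \ell(q-1).
\]
By Theorem~\ref{thm:nwt}, $K_X-L$ has edge-disjoint spanning trees
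$B_1,\dots,B_\ell$. Complete each $F_i$ to a spanning tree with edges of $B_i$.
The $\ell(n-1)-\|\F\|$ added edges are distinct and lie outside $L$. The new
trees preserve these edges and all of $L$, which makes $\ell(n-1)+k$ pairs.
\end{proof}

Next we find the core.

\begin{lemma}\label{lem:core}
In time $O(n^3)$ one can find either a certificate or a \emph{core}: a set $C$
of fewer than $3k$ points such that every cherry has at most one point outside
$C$.
\end{lemma}

\begin{proof}
Start with $C=\emptyset$ and scan all cherries once. If the current cherry has
at most one point in $C$, select it and add its points to $C$. Each selected
cherry meets the union of the earlier ones in at most one point, so the union
stays a forest. If $k$ cherries get selected, Observation~\ref{obs:cherries}
gives a certificate. Otherwise $|C|<3k$ at the end. Every cherry, selected or
not, has at least two points in $C$ once it has been scanned, and $C$ only
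grows.
\end{proof}

\section{An FPT algorithm for \DCT}\label{sec:fpt}

We now prove the main theorem.

\FPTalg*

\begin{proof}
Suppose first that $n\le6k^2$. For $i=1,\dots,\ell$, list all sets of the form
$P(T_1)\cup\dots\cup P(T_i)$, where the $T_j$ are spanning trees. Each list is
obtained by combining every set on the previous list with every spanning tree.
There are at most $2^{n^2}$ sets and at most $2^{n^2}$ trees, so this takes
time $2^{O(n^2)}\le2^{O(k^4)}$. The largest set on the last list gives the
answer.

Now let $n>6k^2$. By Lemmas~\ref{lem:restrict} and~\ref{lem:extend}, it
suffices to decide whether there is a certificate. Lemma~\ref{lem:core} gives
either a certificate, and we are done, or a core $C$. The \emph{type} of a
point $v\notin C$ records, for every ordered pair of distinct $a,b\in C$,
whether $vab$ is a cherry and whether $avb$ is a cherry. There are at most
$4^{|C|^2}=2^{O(k^2)}$ types. Let $Z$ consist of $C$ and of $4k^2$ points of
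each type, taking all points of a type if there are fewer. Then
$|Z|=2^{O(k^2)}$, and comparing types pairwise yields $Z$ in time
$O(k^2n^2)\le O(n^3)$.

We claim that if there is a certificate $\F$, then there is one inside $Z$. The
edges of $\F$ have at most $4k^2$ ends in total. So some permutation $\pi$ of
$X$ fixes $C$ pointwise, preserves types, and sends all these ends into $Z$.
Since a cherry has at most one point outside $C$, the definition of types shows
that $\pi$ maps cherries to cherries. By Observation~\ref{obs:path}, it maps
shortest paths to shortest paths. Thus $\pi(\F)$ has as many forests and edges
as $\F$ and preserves at least as many pairs. It is a certificate inside $Z$,
as claimed.

A certificate inside $Z$ is described by at most $2k^2$ edges on $Z$, each
labeled with the index of its forest. We try all of the at most
$(k|Z|^2+1)^{2k^2}=2^{O(k^4)}$ descriptions and test each in time $k^{O(1)}$,
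using Observation~\ref{obs:path} to compute the gain.
\end{proof}

\section{Kernelization for \DCT}\label{sec:kernel}

Following~\cite{AFGSS}, call $d$ \emph{strictly convex} if, whenever $avb$ and
$awb$ are cherries with $v\ne w$, one of the paths $avwb$ and $awvb$ is
shortest. For such metrics the core controls all the points that matter.

\Kernel*

\begin{proof}
We first reduce the number of points. If $n\le8k^2$, keep $X'=X$ and
$\ell'=\ell$. Otherwise, by Lemmas~\ref{lem:core} and~\ref{lem:extend}, we
either answer yes or obtain a core $C$. We count the points outside $C$ that
lie in a cherry.

\emph{Middle points.} Let $a,b\in C$. If $avb$ and $awb$ were cherries for
distinct $v,w\notin C$, then $avw$ or $awv$ would be a cherry with two points
outside $C$. So at most $\binom{|C|}{2}$ outside points are the middle of a
cherry.

\emph{End points.} Fix $b\in C$, and choose one cherry $vab$ for each
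$v\notin C$ that has such a cherry. Here $a\in C$, so the chosen cherries lie
in a tree, namely a star centered at $b$ with the points $v$ attached as
leaves. If there are at least $k$ of them, we answer yes by
Observation~\ref{obs:cherries} and Lemma~\ref{lem:extend}. If this happens for
no $b$, at most $(k-1)|C|$ outside points are an end of a cherry.

So at most $k|C|+\binom{|C|}{2}<8k^2$ points lie in cherries. Let $X'$ be a set
of exactly $8k^2$ points containing them, and let $\ell'=\min\{\ell,k\}$. The
instances $(X,d,\ell,k)$ and $(X',d,\ell',k)$ have the same certificates with
all edges in cherries, and both have more than $6k^2$ points. They are
equivalent by Lemmas~\ref{lem:restrict} and~\ref{lem:extend}.

We then shrink the distances with the linear system of~\cite{AFGSS}. It has
$p=\binom{|X'|}{2}$ variables $\chi_{xy}\ge1$. For distinct $x,y,z\in X'$, it
requires $\chi_{xy}+\chi_{yz}-\chi_{xz}$ to be $0$ if $xyz$ is a cherry, and at
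least $1$ otherwise. A large multiple of $d$ is feasible, and the feasible
region contains no line. So it has a vertex $\chi$, which linear programming
finds in polynomial time together with a nonsingular system $M\chi=c$ of $p$
tight constraints~\cite{Schrijver}. Each row of $(M\mid c)$ has at most four
nonzero entries, all $\pm1$. By Cramer's rule and Hadamard's inequality, the
entries of $d'=|\det M|\,\chi$ are positive integers not exceeding
$2^p=2^{O(k^4)}$.

The constraints make $d'$ a metric on $X'$ with the same cherries as $d$. By
Observation~\ref{obs:path}, it has the same shortest paths. Hence it is strictly
convex and gives the same answer. Writing it down takes $O(p^2)=O(k^8)$ bits.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Both the algorithm and the kernel follow from small certificates and a greedy
core. Both branches of the algorithm are governed by the bound of $2k^2$ edges
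in a certificate. Can this bound be made linear in $k$? More generally, can the
problem be solved in time $2^{O(k\log k)}n^{O(1)}$?

\end{document}
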